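\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,array,longtable}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\QD}{\mathrm{QD}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
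\DeclareMathOperator{\sgn}{sgn}

\title{Automorphism Groups of Smooth Cubic Fourfolds through Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Zheng determined the automorphism groups of the smooth cubic fourfolds whose symplectic coinvariant lattice has rank at least $15$, by a computer enumeration of lattice isometries. We give a proof that can be checked by hand, starting from the same classification of symplectic groups. In each symplectic group we choose one of eight subgroups, write down the cubics invariant under it, and read off the full group as the stabilizer of a point under a finite group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item The symbols $G_1:G_2$ and $G_1\circ G_2$ stand for a semidirect and a central product. The normalizer of $H$ in $A$ is $N_A(H)$.
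\item The groups $C_n$, $D_n$, $\QD_n$ are cyclic, dihedral and semidihedral of order $n$. We put $S_{k,l}=S_k\times S_l$ and $A_{k,l}=S_{k,l}\cap A_{k+l}$.
\item We put $\Hol(5)=C_5:C_4$, $F_{21}=C_7:C_3$, $N_{72}=S_3\wr C_2$, $M_9=C_3^2:Q_8$ and $T_{48}=Q_8:S_3\cong\GL_2(\FF_3)$. The groups $3^{1+2}$ and $3^{1+4}$ are extraspecial of exponent $3$.
\item We put $\zeta_n=e^{2\pi i/n}$, $\omega=\zeta_3$, $\mu_n=\langle\zeta_n\rangle$ and $\frac1n(k_1,\dots,k_6)=\diag(\zeta_n^{k_1},\dots,\zeta_n^{k_6})$.
\item The group $G(3,3,3)$ consists of the monomial $3\times3$ matrices whose nonzero entries are cube roots of unity with product $1$. Thus $G(3,3,3)/\mu_3\cong A_{3,3}$.
\end{enumerate}

\section{Introduction}

Which finite groups occur as the automorphism group of a smooth cubic fourfold $X\subset\PP^5$? The group $\Aut(X)$ acts on the line $H^{3,1}(X)$. The kernel is the \emph{symplectic group} $\Aut^s(X)$, and the order $m(X)$ of the cyclic quotient is the \emph{non-symplectic index}. Laza--Zheng \cite{LZ22} found the $34$ possible symplectic groups, and Koike \cite{Koi} found the families on which they act. The abstract groups that can act on some $X$ were listed by Yang--Yu--Zhu \cite{YYZ24}.

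Let $S$ be the coinvariant lattice of $\Aut^s(X)$ in $H^4(X,\ZZ)$. The full group was determined in \cite{LZ22} when $\rank(S)=20$, by He--Li--Wang--Zheng \cite{HLWZ25} when $X$ has an automorphism of order $7$, and by Fu--Wang--Zheng \cite{FWZ26a} when $\rank(S)=19$. Fu--Zheng \cite{FZ26} then settled all cases with $\rank(S)\ge15$. They bound the index using \cite{FWZ26a,YYZ24}, enumerate isometries of the invariant lattice and their extensions in OSCAR, and return to geometry through the period map. The later classification in all ranks \cite{FWZ26b} takes their theorem as an input.

We give a new proof of that theorem.

\begin{thm}[{\cite[Theorem~1.1]{FZ26}}]\label{thm:main}
Let $X$ be a smooth cubic fourfold with $\rank(S)\geq15$. Then $\Aut(X)$ and $m(X)$ are given by one of the entries listed in Table~\ref{table:main} for the symplectic family of $X$. Conversely, each of the $76$ entries is realized by the general member of an irreducible family of the listed dimension.
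\end{thm}

Like \cite{FZ26}, we start from the published symplectic classification, which is recalled in \S\ref{sec:input} and includes the eight cubics of rank $20$. From there on we use no lattices, periods, index bounds or machine computation. Rank $19$ is proved along with the other ranks.

The idea is to work with a small subgroup $H<\Aut^s(X)$ in place of the whole symplectic group. We choose $H$ so that its normalizer determines $\Aut(X)$. The $H$-invariant cubics have a short normal form, and the normalizer is the stabilizer of its coefficients under a finite group. One calculation then covers several symplectic groups with all their extensions. For example, the seven entries for $Q_8$, $\QD_{16}$ and $T_{48}$ are the seven kinds of points of $\PP^2$, other than the coordinate points, under the octahedral group.

The closest precedent is \cite{HLWZ25}, where normal forms and normalizers are used for $H=C_7$. Proposition~\ref{prop:7} reproves part of that paper. Explicit equations are also used in rank $19$ in \cite{FWZ26a}. The normal forms for cyclic groups are due to L.~Fu \cite{Fu16} and Laza--Zheng, and invariant cubics for all the symplectic groups appear in \cite{Koi}, where smoothness is also checked by reduction modulo $2$. Comparing dimensions to decide whether a group is the full group of a general member is the method of \cite{FZ26,FWZ26b}, which builds on \cite{YZ20}.

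Section~2 collects the inputs and two elementary lemmas. Sections~3, 4 and 5 compute the normalizers. Section~6 shows that every entry occurs and contains the table.

\section{Preliminaries}

\subsection{Linear Stabilizers and Families}

We call a form \emph{smooth} if its differential vanishes only at the origin. Let $V$ be the space of linear forms on $\CC^6$, let $F\in\Sym^3V$ define $X$, and let $\wh A<\GL(V)$ be the stabilizer of $F$. By \cite{MM64}, the group $\wh A$ is finite and $A:=\Aut(X)=\wh A/\mu_3$. The line $H^{3,1}(X)$ is spanned by the residue of $\Omega/F^2$, where $\Omega$ is the standard volume form. Hence
\[
G:=\Aut^s(X)=\ker(\det\colon A\to\CC^\times),\qquad m:=m(X)=|\det A|.
\]
We write $\wh H$ for the preimage in $\wh A$ of a subgroup $H<A$. If $3\nmid|H|$, then $H$ lifts uniquely to $\wh A$, and we identify it with its lift.

The \emph{family} of a finite group $\wh K<\GL(V)$ is the set of isomorphism classes of smooth $\wh K$-invariant cubics. If nonempty, it is irreducible of dimension
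\[
d=\dim(\Sym^3V)^{\wh K}-\dim\End_{\wh K}(V).
\]
In the normal forms below we use the centralizer to normalize coefficients, so $d$ is the number of parameters that remain. The \emph{symplectic family} of $X$ is the family of $\wh G$.

If $H$ is characteristic in $G$, then $A=N_A(H)$. If $H$ is a Sylow subgroup of a normal subgroup $G_0$ of $A$, then $A=G_0N_A(H)$ by the Frattini argument. In both situations we use that $N_A(H)$ permutes the isotypic components of $\wh H$ in $V$.

\subsection{The Symplectic Classification}\label{sec:input}

Put $K_n=\sum_{j\in\ZZ/n}x_j^2x_{j+1}$. This form is smooth, because it is so modulo $2$.

\begin{thm}[{\cite[Theorems~1.2 and 1.8]{LZ22}, \cite{Fu16}}]\label{thm:LZ}
\leavevmode
\begin{enumerate}
\item If $\rank(S)<15$, then $|G|\le6$. Otherwise $G$ and $\rank(S)$ are as in the first two columns of Table~\ref{table:main}. A symplectic family has dimension $20-\rank(S)$.
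\item The lifts to $\wh G$ of an element of order $3$ have order $3$. An element of $G$ of order $2$, $4$, $5$ or $7$ is conjugate, respectively, to
\[
\tfrac12(0,0,0,0,1,1),\quad\tfrac14(0,0,2,2,1,3),\quad\tfrac15(0,0,1,2,3,4),\quad\tfrac17(1,2,3,4,5,6).
\]
If $G=D_{12}$, an element of order $6$ has a lift conjugate to $\frac16(0,0,2,4,5,1)$ or to $\frac16(0,0,2,4,3,3)$.
\item There are eight cubics with $\rank(S)=20$. One with $G=A_7$ and two with $G=M_{10}$ have $m=1$. The other five are
\begin{itemize}
\item the Fermat cubic, with $G=C_3^4:A_6$ and $m=6$;
\item $\sum_1^7w_j^3$ on $\sum w_j=0$, with $G=A_7$ and $m=2$;
\item $f(x)+f(y)$ for a plane cubic $f$ of $j$-invariant $1728$, with $|G|=1944$ and $m=4$;
\item $u^3+K_5$, with $G=L_2(11)$ and $m=3$;
\item $u^3+v^3+\sum_1^5w_j^3$ on $\sum w_j=0$, with $G=A_{3,5}$ and $m=6$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Koi}]\label{thm:Koike}
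A group that appears with superscripts in Table~\ref{table:main} has two symplectic families, and every other group in the table has one. Moreover:
\begin{enumerate}
\item For $G=A_5$ or $S_5$ we have $\wh G=\mu_3\times G$. The constituents of $V|_{A_5}$ have dimensions $5,1$ in family $\I$ and $4,1,1$ in family $\II$.
\item For $G=A_6$, the extension $\wh G$ is nonsplit in family $\I$. In family $\II$, the group $A_6$ permutes the coordinates.
\item For $G=L_2(7)$, the space $V$ is the irreducible representation of $G$ of dimension $6$.
\end{enumerate}
\end{thm}

For the other groups with two families, the two possibilities for $\wh G$ will appear in the calculation, and we name them there. An entry $(A;m,d)$ of the table records a group, its index and a dimension. Sections 3--5 prove the following for each $G$ of rank $15$ to $19$.

\begin{quote}
$(\ast)$ To each entry $(A;m,d)$ listed for $G$ belongs a finite subgroup of $\GL(V)$ with image $A$, symplectic part $G$ and index $m$, whose family is nonempty of dimension $d$. Whenever $\Aut^s(X)\cong G$, the stabilizer $\wh A$ is conjugate to one of these subgroups.
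\end{quote}

For an entry with $m=1$, the subgroup is $\wh G$, and its family is nonempty of the right dimension by the two theorems above.

\subsection{Smoothness and Binary Cubics}

\begin{lem}\label{lem:sm}
Let $F$ be a smooth cubic form.
\begin{enumerate}
\item For each coordinate $x$, some monomial $x^2x'$ occurs in $F$, where $x'=x$ is allowed.
\item The restriction of $F$ to the fixed space of a finite group preserving $F$ is smooth.
\item If $F=C(z)+\sum L_j(z)y_j^2$, then the linear forms $L_j$ are independent, and $C$ is smooth on the common kernel of any subset of them.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), evaluate $dF$ at the coordinate point. For (2), the differential at a fixed vector is invariant, so it vanishes on the invariant complement of the fixed space. For (3), a relation $\sum c_jL_j=0$ gives the singular point $z=0$, $y_j=\sqrt{c_j}$. Likewise, suppose $dC=-\sum_{j\in J}c_jL_j$ at a point $z\neq0$ where the $L_j$ with $j\in J$ vanish. Then $F$ is singular at $(z,y)$, where $y_j=\sqrt{c_j}$ for $j\in J$ and $y_j=0$ otherwise.
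\end{proof}

Every smooth binary cubic can be written as $u^3+v^3$. Its stabilizer $B=\mu_3\times S_3$ consists of the monomial matrices with entries in $\mu_3$. Here $S_3$ is generated by $\diag(\omega,\bar\omega)$ and the exchange $\tau$ of $u$ and $v$. Put $\rho=\diag(1,\omega)$. Up to conjugation in $B$, the stabilizer of a nonzero linear form $L$ is
\begin{equation}\label{eq:BL}
B_L=\langle\tau\rangle\ \text{ if }L\in\CC(u+v),\qquad B_L=\langle\rho\rangle\ \text{ if }L\in\CC u,\qquad B_L=1\ \text{ otherwise.}
\end{equation}

We also need the cubic surfaces
\[
\Sigma_{a,b}=s_1^3+s_2^3+as_1^2s_2+bs_1s_2^2+s_1x_1^2+s_2x_2^2 .
\]
Let $E=C_2^2:S_3$, where $C_2^2$ changes the signs of $x_1,x_2$, and $S_3<B$ acts on $(s_1,s_2)$ and $(x_1,x_2)$ simultaneously. Then $E\cong(C_6\times C_2):C_2$, and $\ker(\det|_E)\cong D_{12}$.

\begin{lem}\label{lem:Sigma}
A smooth form $C(s_1,s_2)+L_1(s)x_1^2+L_2(s)x_2^2$ becomes $\Sigma_{a,b}$ after changing the coordinates $s_j$ and rescaling the $x_j$. An automorphism of $\Sigma_{a,b}$ that preserves $\langle s_1,s_2\rangle$ and permutes the lines $\CC x_j$ lies in $\mu_3\times E$. If its image in $S_3$ has order $3$, then $a=b=0$. If its image is $\tau$, then $a=b$.
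\end{lem}

\begin{proof}
By Lemma~\ref{lem:sm}(3), we may take $s_j=L_j$, and then $s_1^3$ and $s_2^3$ occur in $C$. This gives the normal form. An automorphism as in the statement permutes the lines $\CC s_j$, so it acts on $(s_1,s_2)$ through $B$. Its action on the $x_j$ is then determined up to signs. The last two claims follow by comparing coefficients.
\end{proof}

The binary cubic $s^3+sx^2$ is smooth, so its stabilizer contains a conjugate of $\diag(\omega,\bar\omega)$. If it splits off from $F$ as a summand in separate variables, this element belongs to $G$. Finally,
\begin{equation}\label{eq:fermat}
\sum_{\varepsilon_j=\pm1,\ \varepsilon_1\varepsilon_2\varepsilon_3=1}(x+\varepsilon_1y_1+\varepsilon_2y_2+\varepsilon_3y_3)^3=4x^3+12x(y_1^2+y_2^2+y_3^2)+24y_1y_2y_3,
\end{equation}
so the form on the right is smooth.

\section{Normalizers of Cyclic Subgroups}

For even $n$, the monomial matrices fixing $K_n$ form a group $C_{2^n-1}:C_n$. It is generated by the cyclic shift, of determinant $-1$, and by the maps $x_j\mapsto\zeta^{(-2)^j}x_j$ with $\zeta^{2^n-1}=1$.

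\subsection{Order Seven}

\begin{prop}\label{prop:7}
Property $(\ast)$ holds for $F_{21}$ and $L_2(7)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:LZ}(2) and Lemma~\ref{lem:sm}(1), we can write
\begin{equation}\label{eq:7}
F=K_6+ax_1x_3x_5+bx_2x_4x_6 .
\end{equation}
The normalizer of $C_7$ is monomial, so it fixes $K_6$ and lies in $(C_{63}:C_6)/\mu_3=(C_7:C_6)\times C_3$. The diagonal map attached to $\zeta$ has determinant $\zeta^{-21}$ and multiplies both triple products by $\zeta^{21}$. So the symplectic part is $F_{21}$, and the quotient $C_2\times C_3$ acts on $(a,b)$ by the exchange and by scalars. The stabilizer is trivial if $a\ne b$, is $C_2$ if $a=b\neq0$, and is everything if $a=b=0$. These are the three entries for $F_{21}$, and each group fixes $K_6$.

Now let $G=L_2(7)$. Realize $V$ by coordinates $w_j$, indexed by the points $j\in\ZZ/7$ of the Fano plane, with $\sum w_j=0$. Monomials in the $w_j$ form four orbits in degree $3$ and two in degree $2$. Hence the invariant cubics form the pencil
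\[
F_t=\frac t3\sum_jw_j^3+\sum_jw_{j+1}w_{j+2}w_{j+4},\qquad t\in\PP^1.
\]
Put $w_j=\sum_{k=1}^6\zeta_7^{jk}z_k$ and $\eta=\zeta_7+\zeta_7^2+\zeta_7^4$, so that $\eta+\bar\eta=-1$ and $\eta\bar\eta=2$. Then
\[
\tfrac17F_t=(t+\eta)K_++(t+\bar\eta)K_-+(2t+3+\bar\eta)z_1z_2z_4+(2t+3+\eta)z_3z_5z_6,
\]
where $K_+$ and $K_-$ are the sums of $z_k^2z_{-2k}$ over the squares and the nonsquares $k$ modulo $7$.

By Schur's lemma and the uniqueness of $V$, the normalizer of $G$ in $\PGL(V)$ is $\Aut(G)=\PGL_2(\FF_7)$. An outer element inverting $C_7$ sends each $z_k$ to a multiple of $z_{-k}$. On the pencil it therefore exchanges $-\eta$ with $-\bar\eta$, and $-(3+\eta)/2$ with $-(3+\bar\eta)/2$. Both pairs have product $2$, so it acts by $t\mapsto2/t$. Hence $A=G$ unless $t=\pm\sqrt2$, and in that case $A=\PGL_2(\FF_7)$. The two linear groups are not conjugate, since a conjugating matrix would normalize $G$ and so fix both values of $t$.

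For $t=\pm\sqrt2$, rescaling the $z_k$ brings $F_t$ to the form \eqref{eq:7} with
\[
a=(2t+3+\bar\eta)(t+\bar\eta)/(t+\eta)^2 .
\]
By the first paragraph, the element inverting $C_7$ forces $a=b$ and is not symplectic. At a prime above $2$ that divides $\bar\eta$, the number $\eta$ is a unit and $t\equiv0$. Thus $a\equiv0$, the cubic reduces to $K_6$, and it is smooth.
\end{proof}

\subsection{Orders Five and Six}

Let $H=C_5$, or let $H=C_6$ be generated by $\frac16(0,0,2,4,5,1)$. The second case defines the family $D_{12}^\I$. By Lemma~\ref{lem:sm}(1) and (2),
\[
F=u^3+v^3+K+L_+(u,v)\,Q_++L_-(u,v)\,Q_-,
\]
with the following data.
\[
\begin{array}{c|c|c|c|c|c}
H&K&Q_+&Q_-&E'&D\\\hline
C_5&K_4&x_1x_3+x_2x_4&x_1x_3-x_2x_4&\Hol(5)&D_{10}\\
C_6&\Sigma_{0,0}&s_1s_2&x_1x_2&E&D_{12}
\end{array}
\]
Here $\mu_3\times E'$ is the monomial stabilizer of $K$, and $D=\ker(\det|_{E'})$. The group $D$ fixes $Q_\pm$. The nontrivial class $\epsilon\in E'/D$ fixes $Q_+$, negates $Q_-$ and has determinant $-1$.

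The normalizer of $H$ preserves $\langle u,v\rangle$ and is monomial in the other variables. Thus $N_A(H)<E'\times B$, and $\Gamma=N_A(H)/D$ is the stabilizer of $(L_+,L_-)$ in $\langle\epsilon\rangle\times B$. All these groups fix the smooth form $u^3+v^3+K$.

\begin{lem}\label{lem:56}
If $L_-=0$, then $\Gamma=\langle\epsilon\rangle\times B_{L_+}$. If $L_-\neq0$, then $\Gamma$ is conjugate to $1$, $\langle\tau\rangle$, $\langle\rho\rangle$ or $\langle\epsilon\tau\rangle$. These four groups fix spaces of pairs $(L_+,L_-)$ of dimensions $4,2,2,2$.
\end{lem}

\begin{proof}
The first claim is clear. Let $L_-\ne0$. If $\Gamma<B$, use \eqref{eq:BL}. Otherwise some $\beta\in B$ negates $L_-$. An element of $B$ with eigenvalue $-1$ is conjugate to $\tau$, so we may take $\beta=\tau$ and $L_-\in\CC(u-v)$. Then $B_{L_-}=1$, and $\Gamma=\langle\epsilon\tau\rangle$.
\end{proof}

\begin{prop}\label{prop:5}
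Property $(\ast)$ holds for $D_{10}$, $\Hol(5)$, $A_5$ and $S_5$.
\end{prop}

\begin{proof}
The discrete Fourier transform identifies $K_4$ and $Q_+$ with multiples of $\sum_1^5w_j^3$ and $\sum_1^5w_j^2$ on $\sum w_j=0$. So $L_-=0$ implies $S_5\times B_{L_+}<A$.

For $G=D_{10}$ or $\Hol(5)$ we therefore have $L_-\ne0$, and $A=N_A(C_5)$. The four cases of Lemma~\ref{lem:56} give $A=D_{10}$, $D_{20}$, $D_{10}\times C_3$ and $\Hol(5)$. The last of these is symplectic.

For $G=A_5$ or $S_5$, the Frattini argument gives $A/A_5\cong\Gamma$. If $L_-=0$, then $A=S_5\times B_{L_+}$ and we are in family $\II$. The case $L_+=0$ is excluded, as it gives $A_{3,5}<G$. By \eqref{eq:BL}, we get $S_5$ and $S_5\times C_3$ with $G=A_5$, and $S_5\times C_2$ with $G=S_5$. Conversely, in family $\II$ the form $F$ is $S_5$-invariant, because $A_5$-invariant polynomials of degree at most $3$ are symmetric. Then $\epsilon\in\Gamma$ and $L_-=0$.

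So in family $\I$ we have $L_-\neq0$. If $G=S_5$, then $\Gamma=\langle\epsilon\tau\rangle$ and $m=1$. If $G=A_5$ and $m>1$, then $A$ is generated by $G$ and one of the reflections $\tau,\rho$. This reflection centralizes $D_{10}$, hence $A_5$, so it acts nontrivially only on the constituent $\CC z$ of dimension $1$. The monomial $z^3$ occurs in $F$ by Lemma~\ref{lem:sm}(2). So the reflection is $\rho$, and $A=A_5\times C_3$.

This group fixes $z^3+K_5$, through $A_5<L_2(11)$. The constituent of dimension $5$ has $(35+15\cdot3+20\cdot2)/60=2$ independent invariant cubics, so $d=1$.
\end{proof}

\begin{prop}\label{prop:6}
Property $(\ast)$ holds for $D_{12}$.
\end{prop}

\begin{proof}
Here $A=N_A(C_6)$. In family $\I$, the determinant is injective on $\Gamma$. By Lemma~\ref{lem:56}, the group $\Gamma$ is $1$, $\langle\tau\rangle$, $\langle\rho\rangle$, $\langle\epsilon\rangle$ or $\langle\epsilon,\rho\rangle$. This gives $D_{12}$, $D_{12}\times C_2$, $D_{12}\times C_3$, $E$ and $E\times C_3$.

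In family $\II$, the element $\frac16(0,0,2,4,3,3)$ acts on $(s_1,s_2,u,v,x_1,x_2)$, and
\[
F=u^3+v^3+uvL(s)+C(s)+s_1Q_1(x)+s_2Q_2(x).
\]
A common zero of $Q_1,Q_2$ would be a singular point. So their pencil contains exactly two squares, say $x_1^2$ and $x_2^2$. By Lemma~\ref{lem:Sigma}, we may write $F=u^3+v^3+uvL+\Sigma_{a,b}$, and $A<B\times E$.

The group $A$ contains $S_3\times C_2^2\cong D_{12}\times C_2$. Since $|A|=12m$ and $m\mid6$, the quotient is a subgroup of order $1$ or $3$ in $\mu_3\times S_3$. Suppose it has order $3$ and projects nontrivially to $S_3$. Then $a=b=0$, and $L$ is an eigenvector of $\diag(\omega,\bar\omega)$, say $L\in\CC s_1$. So $s_2^3+s_2x_2^2$ splits off and $9$ divides $|G|$, which is false. The remaining case is $L=0$ and $A=B\times C_2^2\cong S_3\times C_6\times C_2$. Both groups fix $u^3+v^3+\Sigma_{0,0}$, and their families have dimensions $4$ and $2$.
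\end{proof}

\section{Normalizers of $2$-Subgroups}

The characters of the subgroups in this section are determined by Theorem~\ref{thm:LZ}(2): involutions have trace $2$, and elements of order $4$ have trace $0$.

\subsection{The Four-Group}

\begin{prop}\label{prop:V4}
Property $(\ast)$ holds for $A_4$, $S_4$ and $A_{4,3}$.
\end{prop}

\begin{proof}
The normal subgroup $C_2^2$ of $G$ is characteristic. It fixes a subspace $U\subset V$ of dimension $3$, and acts on coordinates $y_1,y_2,y_3$ by its three nontrivial characters. Hence
\[
F=C+L_1y_1^2+L_2y_2^2+L_3y_3^2+cy_1y_2y_3,\qquad C\in\Sym^3U,\quad 0\ne L_j\in U.
\]
Each $g\in\wh A$ preserves $U$ and satisfies $gy_j=\lambda_jy_{\sigma(j)}$ and $gL_j=\lambda_j^{-2}L_{\sigma(j)}$ for some $\sigma\in S_3$. Fix an element $t\in\wh G$ of order $3$ for which $\sigma$ is a $3$-cycle.

\emph{Case 1: the $L_j$ are independent.} Choose $y_{j+1}=ty_j$, and take $z_j=L_j$ as coordinates. Then
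\[
C=a\sum z_j^3+b\sum z_j^2z_{j+1}+b'\sum z_j^2z_{j-1}+ez_1z_2z_3 .
\]
Put $\nu_j=\lambda_j^{-2}$. Comparing coefficients gives
\[
a\neq0\Rightarrow\nu_j^3=1,\qquad(c,e)\ne0\Rightarrow\nu_1\nu_2\nu_3=1,\qquad(b,b')\neq0\Rightarrow\nu_j^3=\nu_1\nu_2\nu_3 .
\]
At least two of the hypotheses hold. Indeed, if $a=0$, then $(b,b')\neq0$ and $c\ne0$ by Lemma~\ref{lem:sm}(1) and (3). If only the first holds, then $F$ is the Fermat cubic, which has rank $20$. Hence $\nu_j^3=\nu_1\nu_2\nu_3=1$.

So up to sign changes of the $y_j$, the element $g$ lies in $G(3,3,3)$, acting on $z$ and $y$ simultaneously. Thus $A<A_{4,3}\times C_2$, where $A_{4,3}$ is symplectic and $C_2$ acts by $y\mapsto-y$. In the quotient $S_3\times C_2$ by $A_4$, the factor $S_3$ acts on $(b,b')$ by its reflection representation, and $C_2$ negates $c$. Therefore $G$ is $A_4$, $S_4$ or $A_{4,3}$ according as $b^3\ne b'^3$, $b^3=b'^3\neq0$ or $b=b'=0$. Moreover $A=G\times C_2$ if $c=0$, and $A=G$ otherwise.

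These are the families $\I$. The five coefficients are taken up to one rescaling, which gives the listed dimensions. All six groups fix $\sum(z_j^3+z_jy_j^2)$.

\emph{Reduction in the other cases.} If the $L_j$ are dependent, then $c\ne0$ by Lemma~\ref{lem:sm}(3). If they span a plane, their relation involves all three, because of $t$. So we can rescale the $y_j$ to have $c=1$ and either $L_1+L_2+L_3=0$ or $L_1=L_2=L_3$. Then $\lambda_1^2=\lambda_2^2=\lambda_3^2$ and $\lambda_1\lambda_2\lambda_3=1$. After multiplication by an element of $\mu_3$, each $g$ acts on $y$ as a signed permutation with an even number of sign changes. These signed permutations form a group $S_4$, and $g$ permutes the $L_j$.

\emph{Case 2: $L_1+L_2+L_3=0$.} Let $\CC z$ be an $\wh A$-stable complement of $\langle L_1,L_2\rangle$ in $U$. The normalized element $t$ fixes $z$, since $\det t=1$. By Lemma~\ref{lem:sm}(1), we can write
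\[
C=z^3+az\sum L_j^2+bL_1L_2L_3+e(L_1-L_2)(L_2-L_3)(L_3-L_1).
\]
Thus $A_4<A<S_4\times\mu_3$. The factor $S_4$ is symplectic and fixes $F$ exactly when $e=0$. The factor $\mu_3$ fixes $F$ exactly when $a=0$. If $a=e=0$, then $C$ restricts to the singular binary cubic $z^3$ on $L_1=0$. This contradicts Lemma~\ref{lem:sm}(2) and (3), applied on $y_2=y_3=0$.

The groups $A_4$ and $S_4$ act as in Case 1, so the only new entry is $A_4\times C_3$, with parameters $b,e$. It is a subgroup of the group $A_5\times C_3$ of Proposition~\ref{prop:5}, and so fixes a smooth cubic.

\emph{Case 3: $L_1=L_2=L_3=x$.} By the same two parts of Lemma~\ref{lem:sm}, the form $C$ is smooth on $x=0$. Translating $u,v$ by multiples of $x$ to remove $xu^2$ and $xv^2$, we obtain
\[
C=u^3+v^3+axuv+x^2L(u,v)+bx^3,
\]
with $(u,v)$ unique up to $B$. Hence $A=S_4\times B'$, where $B'$ is the stabilizer of $(auv,L)$ in $B$. By \eqref{eq:BL} the possibilities are as follows.
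\[
\begin{array}{c|ccccc}
B'&1&\langle\rho\rangle&\langle\tau\rangle&S_3&B\\\hline
\text{condition}&\text{none}&a=0,\ L\in\CC u&L\in\CC(u+v)&L=0&a=0,\ L=0\\
G&A_4&A_4&S_4&A_{4,3}&A_{4,3}\\
(m,d)&(2,4)&(6,2)&(2,3)&(2,2)&(6,1)
\end{array}
\]
These are the families $\II$. By \eqref{eq:fermat}, the form with $a=0$ and $L=0$ is smooth for a suitable $b$.
\end{proof}

\subsection{The Quaternion and Dihedral Groups}

Each of $Q_8$ and $D_8$ has one constituent $Y=\langle y_1,y_2\rangle$ of dimension $2$ in $V$. Put
\[
q_1=2y_1y_2,\qquad q_2=y_1^2-y_2^2,\qquad q_3=i(y_1^2+y_2^2),
\]
so that $q_1^2+q_2^2+q_3^2=0$. No two of the $q_j$ have a common zero, and $q_1\pm iq_2$ are squares. An element $h\in\GL(Y)$ acts on the $q_j$ by $\lambda R$, where $\lambda=\det h$ and $R\in\SO_3$. Every pair $(\lambda,R)$ arises in this way, from $h$ unique up to sign.

We choose $y_1,y_2$ so that $Q_8$ acts on the $q_j$ by the even sign changes, and $D_8$ acts by the sign changes of $q_1,q_2$. If $h$ normalizes the group, then $R$ lies in the octahedral group $O\cong S_4$ of signed permutation matrices of determinant $1$.

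\begin{prop}\label{prop:Q8}
Property $(\ast)$ holds for $Q_8$, $\QD_{16}$ and $T_{48}$.
\end{prop}

\begin{proof}
In each case $Q_8$ is characteristic. Each of its linear characters occurs once in $V$, so Lemma~\ref{lem:sm}(1) gives
\[
F=x_0^3+x_0(x_1^2+x_2^2+x_3^2)+cx_1x_2x_3+e_1x_1q_1+e_2x_2q_2+e_3x_3q_3 .
\]
We have $c\neq0$ by Lemma~\ref{lem:sm}(2) and (3). At most one $e_j$ vanishes, since otherwise $F$ has a singular point with $x=0$.

Normalize $g\in\wh A$ to fix $x_0$. It acts on $x_1,x_2,x_3$ by a signed permutation with an even number of sign changes, hence modulo $Q_8$ by a permutation $\sigma$. This $\sigma$ is the permutation underlying $R\in O$. The condition $gF=F$ becomes $\lambda Re=e$, where $e=\sum e_jq_j$. Therefore
\[
A/Q_8\cong\text{the stabilizer of }[e]\in\PP^2\text{ in }O,\qquad\det g=\lambda\sgn(\sigma).
\]
The normalized elements act faithfully on $Y$. So $A$ is the subgroup of $\GL(Y)$ generated by $Q_8$ and the matrices $h$ that normalize $Q_8$ and fix $e$. The eigenvectors of the rotations in $O$ give the following list of points, up to $O$ and apart from the excluded point $(1,0,0)$.
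\[
\begin{array}{c|c|c|c|c}
e&\text{stabilizer}&A&G&(m,d)\\\hline
\text{general}&1&Q_8&Q_8&(1,3)\\
(1,t,0)&C_2&Q_8\circ C_4&Q_8&(2,2)\\
(1,\omega,\bar\omega)&C_3&\SL(2,3)&Q_8&(3,1)\\
(1,i,0)&C_4&C_4\wr C_2&Q_8&(4,1)\\
(1,1,t)&C_2&\QD_{16}&\QD_{16}&(1,2)\\
(1,1,0)&C_2^2&\QD_{16}\circ C_4&\QD_{16}&(2,1)\\
(1,1,1)&S_3&T_{48}&T_{48}&(1,1)
\end{array}
\]
The parameters are $c$ and $[e]$. In the second and sixth rows the extra generator is the scalar $i$, modulo $Q_8$. In the fourth row $e$ is a square, and $h$ is a reflection of order $4$.

For smoothness, fix $e$ with at most one zero coordinate. Take a general combination of $x_0^3$, $x_0\sum_1^3x_j^2$, $x_1x_2x_3$ and $\sum e_jx_jq_j$. By Bertini's theorem, a singular point satisfies $x_0=x_1x_2x_3=0$, and then the $x_0$-derivative gives $\sum x_j^2=0$. If $x=0$, all $e_jq_j$ vanish, so $y=0$. Otherwise we may assume $x_3=0$ and $x_1x_2\neq0$. The other $x$-derivatives give $e_1q_1=e_2q_2=0$ and $e_3q_3\ne0$. So $y\neq0$, and exactly one of $e_1,e_2$ vanishes, say $e_2$. The $y$-derivatives now give $dq_1=0$, which is impossible.
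\end{proof}

\begin{prop}\label{prop:D8}
Property $(\ast)$ holds for $D_8$.
\end{prop}

\begin{proof}
Besides $Y$, the space $V$ contains a fixed plane $\langle s_1,s_2\rangle$ and coordinates $x_1,x_2$ with the characters of $q_1,q_2$. By Lemma~\ref{lem:Sigma},
\[
F=\Sigma_{a,b}+e_1x_1q_1+e_2x_2q_2+L(s)q_3 .
\]
As before, at most one of $e_1,e_2,L$ vanishes. The parameters are $a$, $b$ and $[e_1:e_2:L]\in\PP^3$.

Suppose $m>1$, and let $g$ generate $A/D_8$. By Lemma~\ref{lem:Sigma}, we may assume that $g$ acts on $(s,x)$ by some $\beta\in S_3<E$. It acts on the $q_j$ by $\lambda R$, and $\lambda=\det g$ has order $m$.

\emph{Suppose $\beta$ has order $3$.} Then $a=b=0$ and $R$ is diagonal. So $g^4$ acts on $(s,x)$ by $\beta$ and on the $q_j$ by a scalar. Thus $e_1x_1$, $e_2x_2$ and $L$ lie in one eigenspace of $\beta$, say $e_2=0$ and $L\in\CC s_1$. Then $s_2^3+s_2x_2^2$ splits off, and $3$ divides $|G|$. This is false.

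\emph{Suppose $\beta=1$.} The diagonal matrix $\lambda R$ fixes each $q_j$ whose coefficient is nonzero. So it negates exactly one $q_j$, the coefficient of that $q_j$ vanishes, and $m=2$. If, say, $e_2=0$, then $A=D_8\times C_2$, with extra generator $x_2\mapsto-x_2$ and $d=4$. If $L=0$, then $A=D_8\circ C_4$, with extra generator $(x,y)\mapsto(-x,iy)$ and $d=3$.

\emph{Suppose $\beta$ has order $2$.} We may take $\beta=\tau$. Then $a=b$, and $\lambda R$ exchanges $e_1q_1$ and $e_2q_2$. Both $e_2/e_1$ and $e_1/e_2$ therefore lie in $\{\pm\lambda\}$, and $\lambda^4=1$.

If $\lambda=\pm i$, then $L=0$, and in suitable coordinates on $Y$,
\[
F=\Sigma_{a,a}+(x_1+x_2)y_1'^2+(x_1-x_2)y_2'^2 .
\]
On $x_1=x_2$ the form $\Sigma_{a,a}$ is divisible by $s_1+s_2$, contrary to Lemma~\ref{lem:sm}(3). So $\lambda=-1$. Exchanging $y_1,y_2$ if necessary, we have $e_1=e_2$. Since $\det(\lambda R)=-1$, the form $q_3$ is fixed, and $L\in\CC(s_1+s_2)$. Thus $g$ acts on $Y$ by a reflection fixing $q_3$, and $A=D_{16}$ with $d=2$.

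It remains to give smooth members. For $D_8\times C_2$, take $a=b=e_2=0$ and $L=-is_1$. By \eqref{eq:fermat}, a suitable $e_1$ gives the Fermat cubic. The other two groups fix $\Sigma_{0,0}+x_1q_1+x_2q_2$. At a singular point of this form we have $y\ne0$, since $\Sigma_{0,0}$ is smooth. The $y$-derivatives give $x_1^2+x_2^2=0$ and $x_1q_1+x_2q_2=0$. The other derivatives give $3s_j^2=-x_j^2$ and $q_j=-2s_jx_j$, so $3q_j^2=-4x_j^4$ for $j=1,2$. Hence $x_1^6=x_2^6=-x_1^6$. Then $x=0$ and $q_1=q_2=0$, a contradiction.
\end{proof}

\section{Normalizers of $3$-Subgroups}

We use the following classical facts about the Hesse pencil $P$ of cubics
\[
f_\mu=w_1^3+w_2^3+w_3^3+3\mu w_1w_2w_3;
\]
see \cite{AD09}. It is the space of cubics invariant under $G(3,3,3)$, and it contains every smooth plane cubic up to equivalence.
\begin{enumerate}
\item The stabilizer of $P$ in $\PGL_3$ is $\ASL_2(\FF_3)=M_9:C_3$. It acts on $\PP(P)$ with kernel $A_{3,3}$ and image $A_4$.
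\item The orbits of length four are the triangles ($\mu=\infty$, $\mu^3=-1$) and the Fermat cubics ($\mu=0$, $\mu^3=8$). An element of order $3$ in $A_4$ fixes one point of each.
\item The Hessian gives the equivariant map $\mu\mapsto-(4+\mu^3)/(3\mu^2)$. An involution in $A_4$ fixes two smooth members, each the Hessian of the other. The Hessian of a smooth cubic is smooth, except that of a Fermat cubic, which is a triangle.
\item The stabilizer in $\GL_3$ of a smooth cubic form is $3^{1+2}:C_k$. Here $k=6$ for $j$-invariant $0$, $k=4$ for $j$-invariant $1728$, and $k=2$ otherwise. The determinant maps $C_k$ isomorphically onto $\mu_k$.
\end{enumerate}

\subsection{Sums of Two Plane Cubics}

\begin{prop}\label{prop:split}
The form $F$ is a sum $f(x_1,x_2,x_3)+f'(y_1,y_2,y_3)$ if and only if $G$ contains $3^{1+4}$. Property $(\ast)$ holds for $3^{1+4}:C_2$ and $3^{1+4}:C_2.C_2$.
\end{prop}

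\begin{proof}
One direction follows from (4). Conversely, the preimage of $3^{1+4}$ is a $3$-group of order $3^6$ in $\SL(V)$, so it is monomial. Its diagonal subgroup has index at most $9$, and has exponent $3$ by Theorem~\ref{thm:LZ}(2). It is therefore cut out in $\FF_3^6$ by $\sum k_j=0$ and at most one further equation $\sum a_jk_j=0$. Among six elements $a_j$ of $\FF_3$, some three have sum zero. So $\wh G$ contains $\frac13(1,1,1,0,0,0)$ up to order, and $F=f+f'$.

The Hessian determinant of $F$ is the product of those of $f$ and $f'$. By (3), its irreducible factors determine the pair of subspaces $\langle x\rangle,\langle y\rangle$, unless $F$ is the Fermat cubic. Let $k,k'$ be the integers attached to $f,f'$ in (4).

If $f\not\cong f'$, then $A=3^{1+4}:(C_k\times C_{k'})$, with $m=\operatorname{lcm}(k,k')$ and $|G|=486$. The pairs $(k,k')=(2,2)$, $(4,2)$, $(6,2)$, $(6,4)$ give $d=2,1,1,0$.

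If $f\cong f'$ and $k\neq6$, then $A=3^{1+4}:(C_k\wr C_2)$, with $m=k$ and $|G|=486k$. For $k=2$ this is $3^{1+4}:D_8$, with $d=1$. The cases $k=4$ and $k=6$ have rank $20$.
\end{proof}

\subsection{The Group $A_{3,3}$}

In this subsection $H\cong A_{3,3}$ is a subgroup of $G$, and $F$ is not a sum of two plane cubics. Let $T=C_3^2<H$, and let $\iota\in\wh H$ be an involution. It inverts $T$ and has trace $2$.

\begin{lem}\label{lem:ab}
Suppose $\wh T$ is abelian. Then $\wh T\to T$ splits, and $N_A(H)$ is one of the following nine groups. Each fixes the Fermat cubic. (The column $\Gamma$ is explained in the proof.)
\[
\begin{array}{c|c|c|c}
\Gamma&N_A(H)&\text{symplectic part}&(m,d)\\\hline
1&S_{3,3}&A_{3,3}^\II&(2,4)\\
\mu_3&S_{3,3}\times C_3&A_{3,3}^\II&(6,2)\\
\langle\rho\rangle&S_{3,3}\times C_3&A_{3,3}^\II&(6,2)\\
\langle\tau\rangle&S_{3,3}\times C_2&S_{3,3}^a&(2,2)\\
\mu_3\times\langle\tau\rangle&S_{3,3}\times C_6&S_{3,3}^a&(6,1)\\
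\langle\sigma\rangle&N_{72}&S_{3,3}^b&(2,2)\\
\langle\sigma,\rho\rangle&N_{72}\times C_3&S_{3,3}^b&(6,1)\\
\langle\sigma\tau\rangle&N_{72}&(C_3^2:C_4)^\II&(2,2)\\
\langle\sigma,\tau\rangle&N_{72}\times C_2&N_{72}&(2,1)
\end{array}
\]
\end{lem}

\begin{proof}
The subgroup $[\wh T,\iota]$ is a complement to $\mu_3$, and $\iota$ exchanges each of its characters with the inverse character. The $(-1)$-eigenspace of $\iota$ has dimension $2$, and the action is faithful. So $V$ consists of two independent pairs of characters and a fixed plane $\langle u,v\rangle$. By Lemma~\ref{lem:sm},
\[
F=x_1^3+x_2^3+y_1^3+y_2^3+u^3+v^3+L_1(u,v)x_1x_2+L_2(u,v)y_1y_2 .
\]
The normalizer lies in $((B\wr C_2)\times B)/\mu_3$. It contains $S_{3,3}$, acting on $x$ and $y$. The quotient $\Gamma$ is the stabilizer of $(L_1,L_2)$ in $(\mu_3\wr C_2)\times S_3$. The first factor multiplies the $L_j$ by cube roots of unity, and exchanges them through $\sigma\colon x\leftrightarrow y$, which has determinant $1$. By assumption, we cannot have one $L_j$ in $\CC u$ and the other in $\CC v$.

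Suppose $\Gamma$ has an element of order $3$. If its $S_3$-component is trivial, then one $L_j$ vanishes, say $L_2$. Then $\Gamma=\mu_3\times B_{L_1}$, with $B_{L_1}=1$ or $\langle\tau\rangle$. Otherwise each $L_j$ lies in $\CC u$ or $\CC v$, so we may assume $L_j=a_ju$ with $a_j\ne0$. Then $\Gamma=\langle\rho\rangle$ if $a_1^3\neq a_2^3$, and $\Gamma$ is conjugate to $\langle\sigma,\rho\rangle$ if $a_1^3=a_2^3$.

If $\Gamma$ has no element of order $3$, it is conjugate to one of the five subgroups of the Sylow subgroup $\langle\sigma,\tau\rangle$. In each case $d$ is the dimension of the fixed space of $\Gamma$.
\end{proof}

The second and third groups are not conjugate in $\GL(V)$: only the third has a central reflection.

\begin{lem}\label{lem:heis}
Suppose $\wh T$ is not abelian. Then $N_A(H)$ is one of the following.
\begin{itemize}
\item The symplectic groups $A_{3,3}^\I$, $(C_3^2:C_4)^\I$ and $M_9$.
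\item The groups $A_{3,3}\times C_2$ and $C_3^2:C_6$, with symplectic part $A_{3,3}^\I$ and $(m,d)=(2,2)$ and $(3,1)$.
\item The group $M_9:C_3$, with symplectic part $M_9$ and $(m,d)=(3,0)$.
\end{itemize}
Each of them fixes a smooth cubic.
\end{lem}

\begin{proof}
The group $\wh T$ is $3^{1+2}$, so $V=W\otimes U$ with $W$ irreducible of dimension $3$ and $U=\langle u,v\rangle$. The involution $\iota$ is the tensor product of a transposition on $W$ and a matrix of square $1$ on $U$. Its trace is $2$, so that matrix is the identity. Thus $\wh H=G(3,3,3)\otimes1$. The invariant cubics form the space $P\otimes\Sym^3U$, and we write
\[
F=(w_1^3+w_2^3+w_3^3)\otimes\alpha+w_1w_2w_3\otimes\beta,\qquad\Pi=\langle\alpha,\beta\rangle\subset\Sym^3U.
\]
Put $u_j=w_j\otimes u$ and $v_j=w_j\otimes v$. The cubic $\alpha$ is smooth by Lemma~\ref{lem:sm}(2), applied to $\diag(1,\omega,\bar\omega)\otimes1$. Since $F$ is not a sum of two plane cubics,
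\begin{equation}\label{eq:Pi}
\Pi\not\subset\langle u^3,v^3\rangle\quad\text{for every basis $u,v$ of $U$.}
\end{equation}
In particular $\dim\Pi=2$. An element of $\wh A$ normalizing $\wh H$ has the form $g=n\otimes t$, where $n$ preserves $P$ and $t$ preserves $\Pi$. Consider the homomorphism $\pi\colon N_A(H)\to\ASL_2(\FF_3)$ given by $g\mapsto[n]$.

\emph{Case 1: $\pi$ is not injective.} Then a nonscalar $t$ of finite order fixes $\Pi$ pointwise. By \eqref{eq:Pi}, we may take $t=\diag(1,-1)$ and $\Pi=\langle u^3,uv^2\rangle$. So
\[
F=f(\mathbf u)+\mathbf v^{\mathsf T}M(\mathbf u)\mathbf v,
\]
where $f,f'$ are a basis of $P$ and $M$ is the Hessian matrix of $f'$. The cubic $f$ is smooth by Lemma~\ref{lem:sm}(2). So is $f'$, because a singular point $\mathbf v$ of $f'$ gives a singular point $(0,\mathbf v)$ of $F$.

Any matrix preserving $\Pi$ preserves the lines $\CC u^3$ and $\CC uv^2$. So for every $g$, the matrix $n$ fixes both $[f]$ and $[f']$. If $n$ acted nontrivially on $\PP(P)$, then (2) and (3) would give $f=c\det M$. Choose $\mathbf u\ne0$ with $\det M(\mathbf u)=0$. The symmetric matrix $\adj M(\mathbf u)$ has rank at most $1$, so $c\adj M=-\mathbf v\mathbf v^{\mathsf T}$ for some $\mathbf v$ with $M\mathbf v=0$. At this point
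\[
dF=\tr\bigl((c\adj M+\mathbf v\mathbf v^{\mathsf T})\,dM\bigr)+2\mathbf v^{\mathsf T}M\,d\mathbf v=0,
\]
a contradiction. Hence $N_A(H)=A_{3,3}\times C_2$, with parameters $[f],[f']$. This group fixes $\sum(u_j^3+u_jv_j^2)$.

\emph{Case 2: $\pi$ is injective.} Then $N_A(H)$ is the preimage in $\ASL_2(\FF_3)$ of a subgroup $\Gamma<A_4$. For $\Gamma=1,C_2,C_2^2,C_3,A_4$, this preimage is $A_{3,3}$, $C_3^2:C_4$, $M_9$, $C_3^2:C_6$, $M_9:C_3$. The map $g\mapsto[t]$ embeds $\Gamma$ in $\PGL(U)$, because a scalar $t$ forces $n$ to act trivially on $\PP(P)$. We have $\det g=(\det n)^2(\det t)^3$.

For an involution in $\Gamma$, take $t=\diag(1,-1)$. Then $n$ has eigenvalues $1$ and $-1$ on $P$. It fixes a smooth cubic form and lies outside $G(3,3,3)$, so $\det n=\pm i$ by (4). Hence $\det g=1$.

If $3$ divides $|\Gamma|$, we may assume that $n=\diag(1,1,\omega)$ occurs and that $\alpha=u^3+v^3$. Then $t\alpha=\alpha$ and $t\beta=\bar\omega\beta$. So $t$ is a diagonal element of $B$, we have $\det g=\omega^2$, and $\beta\in\CC u^2v$ after possibly exchanging $u,v$. Thus $F$ is
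\[
F_\kappa=\sum(u_j^3+v_j^3)+3\kappa(u_1u_2v_3+u_1v_2u_3+v_1u_2u_3),\qquad\kappa\ne0.
\]
Conversely, every $F_\kappa$ with $\kappa\neq0$ has this symmetry and satisfies \eqref{eq:Pi}. Its pencil $\Pi$ has no base point, so it falls under Case 2.

It remains to decide when $\Gamma=A_4$. The restriction of $F_\kappa$ to $\mathbf u=s\mathbf v$ is a multiple of $f_{\phi(s)}$, where $\phi(s)=3\kappa s^2/(s^3+1)$. This map determines $F_\kappa$ up to a scalar. So $\gamma\in A_4$ lies in $\Gamma$ exactly when $\gamma\circ\phi$ differs from $\phi$ by a M\"obius transformation of the source. The critical values of $\phi$ are $0$ and the cube roots of $4\kappa^3$. If $\Gamma=A_4$, they form the orbit of $0$, so $\kappa^3=2$.

Conversely, if $\kappa^3=2$, then $\phi(\mu/\kappa^2)=6\mu^2/(4+\mu^3)$. This is the Hessian map followed by $\mu\mapsto-2/\mu$. The first is equivariant. The second exchanges the two orbits in (2), so it normalizes $A_4$. Hence $\Gamma=A_4$.

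The three values of $\kappa$ give one cubic, by $\mathbf v\mapsto\omega\mathbf v$. It reduces to the Fermat cubic modulo a prime above $2$. So it is smooth, and it carries all five groups of Case 2.
\end{proof}

\begin{prop}\label{prop:A33}
Property $(\ast)$ holds for $A_{3,3}$, $C_3^2:C_4$, $S_{3,3}$, $M_9$, $N_{72}$ and $A_6$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:split}, the form $F$ is not a sum of two plane cubics. The first five groups have the form $C_3^2:Q$ with $-1\in Q<\GL_2(\FF_3)$. The subgroup $H=C_3^2:\{\pm1\}$ is characteristic, so Lemmas~\ref{lem:ab} and \ref{lem:heis} give the entries.

For $G=A_6$, let $T$ be a Sylow $3$-subgroup, so that $N_G(T)=C_3^2:C_4$. Then $N_A(T)=N_A(H)$ and $A=G\,N_A(H)$. By the two lemmas, $m=2$ if $\wh T$ is abelian, and $m=1$ otherwise. In family $\II$, the group $\wh T$ is abelian and $F$ is symmetric in the coordinates, so $A=S_6$. In family $\I$, the group $\wh T$ is not abelian. Otherwise it would split, and so would $\wh G$ by Gasch\"utz's theorem.
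\end{proof}

\section{Results and Main Table}

\subsection{Rank $20$}

The five equations in Theorem~\ref{thm:LZ}(3) admit, in order, the groups
\[
C_3^5:S_6,\qquad S_7,\qquad3^{1+4}:(C_4\wr C_2),\qquad L_2(11)\times C_3,\qquad S_5\times B\cong S_{3,5}\times C_3 .
\]
Each has order $m|G|$, so it is the full group. For the other three cubics $A=G$.

\subsection{Saturation}

We now know that every $X$ with $\rank(S)\ge15$ belongs to an entry. It remains to show that the group of an entry is not always contained in a larger one.

\begin{prop}\label{prop:sat}
Let $\wh A$ be the linear group of an entry $(A;m,d)$ of rank at most $19$, with symplectic part $G$. Then a general $\wh A$-invariant cubic form has stabilizer $\wh A$.
\end{prop}

\begin{proof}
Suppose not. Since $|G|\geq8$, every member of the family belongs to an entry, and there are finitely many entries. So some entry $(A';m',d')$, with symplectic part $G'$, has $\wh A\subsetneq\wh A'$ up to conjugacy and accounts for a dense subset of the family. Then $d'=d$, $m\mid m'$ and $G<G'$.

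Within one symplectic family, the table shows that the dimension drops whenever the index is replaced by a proper multiple. So $G\ne G'$. No group of rank at most $19$ in the table is a proper subgroup of one of equal or smaller rank. This follows from the orders, except that one must note that $S_4$, $A_{4,3}$, $A_5$, $A_6$ have no subgroups isomorphic to $Q_8$, or of order $36$ other than $A_4\times C_3$, or of order $20$, or of index $3$ or $5$, respectively. Hence $G'$ has larger rank. So $d$ is smaller than the dimension of the symplectic family of $G$, and $m>1$.

We compare the entries of each dimension.
\begin{itemize}
\item For $d=4$, we have $G=D_8$, which lies in no group of rank $16$.
\item For $d=3$, we have $G=D_8$ or $A_4^\I$, and $A'$ is $S_4\times C_2$ in $S_4^\II$.
\item For $d=2$, the group $G'$ has rank $17$ or $18$, so $m=m'=2$. No candidate $G'$ contains $Q_8$ properly. Thus $G$ is $D_8$, $D_{10}$, $S_4^\I$, $D_{12}^\I$ or $A_{3,3}^\I$.
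\item For $d=1$, a group $G$ of rank $18$ would need $m=m'=2$, so $G=A_{4,3}$, $F_{21}$ or $\QD_{16}$. None of these lies in $3^{1+4}:C_2.C_2$, $A_6$, $S_5$ or $N_{72}$. Also, $Q_8$ lies properly in no $G'$ with $d'=1$ and $m'>2$. Thus $G$ is $D_{12}^\I$ with $m=6$, or $A_{3,3}^\I$ with $m=3$.
\item For $d=0$, no other entry has $12\mid m'$, and no other entry with $6\mid m'$ has $7\mid|G'|$. The groups of rank $20$ with $3\mid m'$ have dihedral Sylow $2$-subgroups, so they do not contain $M_9$. Thus $G=L_2(7)$.
\end{itemize}
The surviving cases are excluded as follows.

(a) \emph{$G=D_8$, $D_{10}$ or $L_2(7)$.} For $D_8$, we would have $A=D_8\circ C_4$ or $D_{16}$ inside $A'=S_4\times C_2$ or $S_{4,3}$, whose Sylow $2$-subgroups are $D_8\times C_2$. The other two cases require $D_{20}<S_5$ and $\PGL_2(\FF_7)<S_7$. But $S_5$ has no element of order $10$, and $S_7$ has none of order $8$.

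(b) \emph{$G=A_4^\I$, $S_4^\I$ or $D_{12}^\I$.} Here $m$ is even, and $G'$ is $S_4^\II$, $A_{4,3}^\II$ or $S_{3,3}$. The last occurs only for $G=D_{12}$. The elements of order $3$ in $G$ have trace $0$. They commute with an involution of $A$, which can be taken in $G$ if $G=D_{12}$.

In $S_4^\II$, no element of order $3$ has trace $0$. In $A_{4,3}^\II$ and $S_{3,3}^a$, such an element is a product of two $3$-cycles. Its centralizer in $A'$, respectively in $G'$, has odd order. In $S_{3,3}^b$, the elements of $A$ of determinant $\pm1$ would form a subgroup of order $24$ in $N_{72}=C_3^2:D_8$. There is none, because $D_8$ acts irreducibly on $C_3^2$.

(c) \emph{$G=A_{3,3}^\I$.} Here $G'$ is $A_{4,3}^\II$, $(C_3^2:C_4)^\II$, $S_{3,3}$ or $3^{1+4}:C_2$. In the first three cases the Sylow $3$-subgroups of $\wh G'$ are abelian, whereas $\wh T$ is not.

In the last case $F=f+f'$ with $f\not\cong f'$. The two subspaces of $V$ are stable under $\wh G$, so they are $W\otimes u$ and $W\otimes v$ for some basis $u,v$ of $U$. This violates \eqref{eq:Pi}. But \eqref{eq:Pi} holds for a general cubic invariant under $A_{3,3}\times C_2$ or $C_3^2:C_6$. Indeed, its pencil $\Pi$ contains a cubic with exactly two distinct roots, and $\langle u^3,v^3\rangle$ contains none.
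\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rank $20$ was treated above. For ranks $15$ to $19$, Propositions~\ref{prop:7}, \ref{prop:5}, \ref{prop:6}, \ref{prop:V4}, \ref{prop:Q8}, \ref{prop:D8}, \ref{prop:split} and \ref{prop:A33} establish $(\ast)$ for every group in Theorem~\ref{thm:LZ}(1). So the table contains every pair $(\Aut(X),m(X))$. By Proposition~\ref{prop:sat}, every entry occurs, on a family of the listed dimension.
\end{proof}

\subsection{Main table}

The superscripts $\I$ and $\II$ record the generic index, and $a,b$ distinguish two families with the same generic index. The first entry in each line is the generic one. The two repeated entries stand for nonconjugate linear groups, as shown in Proposition~\ref{prop:7} and after Lemma~\ref{lem:ab}.

The entries are those of \cite[Table~1]{FZ26} with $\rank(S)\ge15$. That table names some groups by a structure description and a catalogue number, whereas the proofs above specify them as linear groups. The names correspond as follows:
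\begin{gather*}
D_8\circ C_4\cong Q_8\circ C_4\cong(C_4\times C_2):C_2,\qquad\QD_{16}\circ C_4\cong(C_8\times C_2):C_2,\\
C_4\wr C_2\cong C_4^2:C_2,\qquad E\cong(C_6\times C_2):C_2,\qquad\PGL_2(\FF_7)\cong L_2(7):C_2 .
\end{gather*}
In the entries of index $6$ and $12$ for $3^{1+4}:C_2$, the Sylow $3$-subgroup $3^{1+4}:C_3$ is written there as $(C_3\times(C_3^3:C_3)):C_3$.

{\small
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|c|c|>{\raggedright\arraybackslash}p{0.68\textwidth}|}
\hline
$\rank(S)$&$\Aut^s(X)$&Entries $(\Aut(X);m,d)$\\\hline
\endhead
20&$C_3^4:A_6$&$(C_3^5:S_6;6,0)$\\
&$A_7^\I$&$(A_7;1,0)$\\
&$A_7^\II$&$(S_7;2,0)$\\
&$3^{1+4}:C_2.C_2^2$&$(3^{1+4}:(C_4\wr C_2);4,0)$\\
&$M_{10}^a$&$(M_{10};1,0)$\\
&$M_{10}^b$&$(M_{10};1,0)$\\
&$L_2(11)$&$(L_2(11)\times C_3;3,0)$\\
&$A_{3,5}$&$(S_{3,5}\times C_3;6,0)$\\\hline
19&$3^{1+4}:C_2.C_2$&$(3^{1+4}:D_8;2,1)$\\
&$A_6^\I$&$(A_6;1,1)$\\
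&$A_6^\II$&$(S_6;2,1)$\\
&$L_2(7)$&$(L_2(7);1,1)$, $(\PGL_2(\FF_7);2,0)$, $(\PGL_2(\FF_7);2,0)$\\
&$S_5^\I$&$(S_5;1,1)$\\
&$S_5^\II$&$(S_5\times C_2;2,1)$\\
&$M_9$&$(M_9;1,1)$, $(M_9:C_3;3,0)$\\
&$N_{72}$&$(N_{72}\times C_2;2,1)$\\
&$T_{48}$&$(T_{48};1,1)$\\\hline
18&$3^{1+4}:C_2$&$(3^{1+4}:C_2^2;2,2)$, $(3^{1+4}:(C_4\times C_2);4,1)$,\newline$(3^{1+4}:(C_6\times C_2);6,1)$, $(3^{1+4}:(C_6\times C_4);12,0)$\\
&$A_{4,3}^\I$&$(A_{4,3};1,2)$, $(A_{4,3}\times C_2;2,1)$\\
&$A_{4,3}^\II$&$(S_{4,3};2,2)$, $(S_{4,3}\times C_3;6,1)$\\
&$A_5^\I$&$(A_5;1,2)$, $(A_5\times C_3;3,1)$\\
&$A_5^\II$&$(S_5;2,2)$, $(S_5\times C_3;6,1)$\\
&$(C_3^2:C_4)^\I$&$(C_3^2:C_4;1,2)$\\
&$(C_3^2:C_4)^\II$&$(N_{72};2,2)$\\
&$S_{3,3}^a$&$(S_{3,3}\times C_2;2,2)$, $(S_{3,3}\times C_6;6,1)$\\
&$S_{3,3}^b$&$(N_{72};2,2)$, $(N_{72}\times C_3;6,1)$\\
&$F_{21}$&$(F_{21};1,2)$, $(C_7:C_6;2,1)$, $((C_7:C_6)\times C_3;6,0)$\\
&$\Hol(5)$&$(\Hol(5);1,2)$\\
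&$\QD_{16}$&$(\QD_{16};1,2)$, $(\QD_{16}\circ C_4;2,1)$\\\hline
17&$S_4^\I$&$(S_4;1,3)$, $(S_4\times C_2;2,2)$\\
&$S_4^\II$&$(S_4\times C_2;2,3)$\\
&$Q_8$&$(Q_8;1,3)$, $(Q_8\circ C_4;2,2)$, $(\SL(2,3);3,1)$, $(C_4\wr C_2;4,1)$\\\hline
16&$A_{3,3}^\I$&$(A_{3,3};1,4)$, $(A_{3,3}\times C_2;2,2)$, $(C_3^2:C_6;3,1)$\\
&$A_{3,3}^\II$&$(S_{3,3};2,4)$, $(S_{3,3}\times C_3;6,2)$, $(S_{3,3}\times C_3;6,2)$\\
&$D_{12}^\I$&$(D_{12};1,4)$, $(D_{12}\times C_2;2,2)$, $(E;2,2)$,\newline$(D_{12}\times C_3;3,2)$, $(E\times C_3;6,1)$\\
&$D_{12}^\II$&$(D_{12}\times C_2;2,4)$, $(S_3\times C_6\times C_2;6,2)$\\
&$A_4^\I$&$(A_4;1,4)$, $(A_4\times C_2;2,3)$, $(A_4\times C_3;3,2)$\\
&$A_4^\II$&$(S_4;2,4)$, $(S_4\times C_3;6,2)$\\
&$D_{10}$&$(D_{10};1,4)$, $(D_{20};2,2)$, $(D_{10}\times C_3;3,2)$\\\hline
15&$D_8$&$(D_8;1,5)$, $(D_8\times C_2;2,4)$, $(D_8\circ C_4;2,3)$, $(D_{16};2,2)$\\\hline
\caption{Groups, indices and dimensions for the $40$ symplectic families with $\rank(S)\geq15$}
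\label{table:main}
\end{longtable}
}

\end{document}
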